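# The Thue–Morse degree is not an atom: a classification of the transducer degrees below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite-state transducer degrees below the Thue–Morse word, together with their order. It follows that the Thue–Morse degree is not an atom, that every countable partial order embeds below it, and that it bounds infinitely many atoms. We also show that there are continuum many atoms, with representatives in every Turing degree.

## 1. Introduction

For infinite words $x,y$, write $y\le x$ if a deterministic finite-state transducer, possibly erasing, maps $x$ to $y$. Write $x\equiv y$ if $x\le y\le x$. The equivalence classes are the *transducer degrees* of Endrullis, Hendriks and Klop [5]. The ultimately periodic words form the least degree $\mathbf 0$. An *atom* is a minimal nonzero degree.

Let $T=01101001\cdots$ be the Thue–Morse word, and let $\nu$ be the 2-adic valuation. The period-doubling word is
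$$P=p_1p_2p_3\cdots=abaaabab\cdots,\qquad p_n=a\iff \nu(n)\text{ is even}.$$
It records whether consecutive letters of $T$ differ, so $P\equiv T$.

### Previous results

Put $\langle f\rangle=10^{f(0)}10^{f(1)}\cdots$. The degrees of $\langle n\rangle$ and $\langle n^2\rangle$ are atoms [5, 4]. Endrullis, Karhumäki, Klop and Saarela [6] found one atom among the polynomials of each positive degree, giving countably many atoms. They also constructed an uncomputable word all of whose transducts are uncomputable or ultimately periodic.

Kaufmann [7] classified the nonzero degrees below $\langle n^3\rangle$. They form a reversed divisibility lattice above a single atom, so every finite partial order embeds in the degrees.

The following questions are listed as open in [6], and I know of no later solution. The first is also posed in [4].

- Is the degree of $T$ an atom? (Q3)
- Can $P$ be recovered after every third letter has been dropped? (Q4)
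- Does every countable partial order embed in the degrees? (Introduction, item (vii))
- Are there $2^{\aleph_0}$ atoms? Are there uncomputable atoms? (Q1, Q2)

### New results

We answer all of these questions.

**Theorem A.**

1. Let $P'$ be obtained from $P$ by deleting $p_3,p_6,p_9,\dots$. Then $\mathbf 0<P'<T$. In particular, the degree of $T$ is not an atom.
2. Every countable partial order embeds in the degrees strictly between $\mathbf 0$ and $T$.
3. There are infinitely many atoms below $T$. Each contains a uniformly recurrent 2-automatic word.

**Theorem B.** Every Turing degree contains a binary word whose transducer degree is an atom. Hence there are $2^{\aleph_0}$ atoms.

Theorem A follows from a complete description of the degrees below $T$, stated as Theorem C in Section 2.

### Method

We start from the idea of Sprunger, Tune, Endrullis and Moss [9], who build on Dekking [2]. The actions of the iterates of a substitution on a finite automaton are eventually periodic. The substitution can therefore be annotated with states, and annotation preserves the dominant eigenvalue.

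In [9] this is used to separate words with multiplicatively independent eigenvalues under non-erasing transducers. In our setting all the dominant eigenvalues are powers of 2, and erasing is allowed. We use the annotated substitution to show that a transducer between two normal forms runs at a constant rational speed, up to a bounded error. This identifies the input positions that it has to see.

## 2. The classification theorem

Positions are numbered by $\mathbb N=\{1,2,\dots\}$, and $P_n$ is the prefix of $P$ of length $n$. Automata are finite, deterministic and complete. We write $q\cdot u$ for the state reached from $q$ on reading $u$. For a transducer, $q*u$ is the output produced along the way.

For an automaton over $\{a,b\}$ with initial state $q_0$, the *state at $n$* is
$$q(n)=q_0\cdot P_{n-1}.$$
This is the state in which $p_n$ is read. A state $q$ of a transducer is *blind* if $q\cdot a=q\cdot b$ and $q*a=q*b$.

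The word $P$ is fixed by $\sigma:a\mapsto ab,\ b\mapsto aa$. Put $\theta=\sigma^2$ and $w_k=P_{4^k-1}$. For $c\in\{a,b\}$,
$$\theta^k(c)=w_kc,\qquad P=w_k\,p_1\,w_k\,p_2\,w_k\cdots,\qquad w_{k+1}=w_k\,a\,w_k\,b\,w_k\,a\,w_k. \tag{1}$$

Call an automaton or transducer *stationary* if

- $a$ and $b$ act as permutations of the states and generate a transitive group, and
- $w_m$ acts as the identity for some $m\ge1$.

We call such an $m$ a *period* and write $K=4^m$. Then $\theta^m(u)$ acts as $u$ for every word $u$. So multiples of periods are periods, and (1) gives
$$q(Kn)=q(n). \tag{2}$$
The reachable part of a product of two stationary automata is stationary.

A set $U\subseteq\mathbb N$ is *admissible* if there are a stationary automaton and a set $V$ of its states such that
$$U=\{n:q(n)\in V\},\qquad q\cdot a=q\cdot b\ \text{ for all }q\notin V.$$
A *period for $U$* means a period of such an automaton. For example, a union of residue classes modulo an odd number $d$ is admissible: use a counter modulo $d$, and take $m$ with $4^m\equiv1\pmod d$.

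The *masked word* $P|U$ has the letter $p_n$ at each position $n\in U$, and a new letter $\square$ elsewhere. It is produced from $P$ by a transducer whose states outside $V$ are blind.

Finally, put
$$\widetilde U=\{n/K^k:n\in U,\ k\ge0\}.$$
By (2), this set of dyadic rationals does not depend on the automaton or the period chosen, and
$$K\widetilde U=\widetilde U,\qquad \widetilde U\cap\mathbb N=U.$$

**Theorem C.** Let $U$ be admissible.

1. If $z\le P|U$, then $z\equiv P|U'$ for some admissible $U'\subseteq U$.
2. For every admissible $U'$,
$$P|U'\le P|U\iff \widetilde{U'}\subseteq\lambda\widetilde U\ \text{ for some rational }\lambda>0.$$

Since $P|\mathbb N=P\equiv T$, the degrees below $T$ correspond exactly to the sets $\widetilde U$, ordered by inclusion up to rational dilation.

## 3. The annotated substitution

We use the following standard facts about a primitive substitution $\tau$ [8, Chapter 5]. Its fixed points all have the same factors, and each factor occurs with bounded gaps. By the Perron–Frobenius theorem, the letter frequencies in $\tau^k(e)$ converge to a positive vector independent of the letter $e$. This vector also gives the letter frequencies in every fixed point.

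Consider a stationary automaton with state set $Q$ and period $m$. Put $E=Q\times\{a,b\}$. Let $[q,u]$ be the word over $E$ obtained by reading $u$ from $q$ and annotating each letter with the state in which it is read. Define the $K$-uniform substitution
$$\tau(q,c)=[q,\theta^m(c)].$$
Since $\theta^m(c)$ acts as $c$, we have $\tau([q,u])=[q,\theta^m(u)]$. In particular, $\tau$ fixes every $[q,P]$.

Let $G$ be the permutation group generated by the letters. Its action on itself by right multiplication, with initial state $1$, is again stationary with period $m$. We call this the *group automaton*.

**Lemma 1.** The substitution $\tau$ is primitive, so every letter of $E$ occurs in every $[q,P]$ with bounded gaps. Every state has frequency $1/|Q|$ in the sequence $q(1),q(2),\dots$.

*Proof.* Let $\pi(u)\in G$ be the action of $u$. Put
$$G_c=\{\pi(v):vc\text{ is a prefix of }P\},\qquad G'=G_a\cup G_b.$$
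If $u$ and $vc$ are prefixes of $P$, then by (1) so is $\theta^{mk}(u)vc$ for large $k$. Hence $G'G_c\subseteq G_c$.

It follows that $G'$ is a subgroup of the finite group $G$. Each $G_c$ is nonempty, so $G_c=G'$. Then $1\in G_c$, which gives $\pi(c)\in G'$. Thus $G_a=G_b=G$.

By transitivity, every letter of $E$ occurs in every $[q,P]$. Since $\tau^k(q,c)$ begins with $[q,w_{mk}]$, the substitution is primitive.

Apply this to the group automaton. The state frequencies of the run from $g$ exist and do not depend on $g$. That run is also the left translate by $g$ of the run from $1$. So the frequencies are uniform on $G$, and they project to uniform frequencies on $Q$. ∎

The next lemma reduces arbitrary transducers to stationary ones. More general results on the preservation of recurrence and primitivity are proved in [1], but we need this explicit form.

**Lemma 2.** Let $M$ be any transducer over $\{a,b\}$. For every sufficiently large $k$ the following hold.

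1. Let $M_k$ start in $q_0\cdot w_k$ and, on reading $c$ in state $q$, move to $q\cdot cw_k$ with output $q*cw_k$. Restricted to its reachable states, $M_k$ is stationary. Its state at $n$ is $q(4^kn)$, and $M(P)=(q_0*w_k)\,M_k(P)$.
2. For every positive multiple $n$ of $4^k$ there is a positive multiple $n'$ of $4^k$ with $q(n')=q(n)$ and $p_{n'}\ne p_n$.

*Proof.* Since $w_k$ is a suffix of $w_{k+1}$, the sets $Q\cdot w_k$ decrease. For large $k$ they equal a fixed set $R$. Since $w_kcw_k$ is a factor of $w_{k+1}$,
$$|R\cdot cw_k|=|Q\cdot w_kcw_k|\ge|Q\cdot w_{k+1}|=|R|.$$
So $cw_k$ induces a permutation $\pi_k(c)$ of $R$.

Extend $\pi_k$ to words. By (1), $\pi_{k+j}(c)=\pi_k(cw_j)$. In particular $\pi_k$ determines $\pi_{k+1}$, so there is $m\ge1$ with $\pi_{k+m}=\pi_k$ for all large $k$. For these $k$ we have $\pi_k(cw_m)=\pi_k(c)$, so $\pi_k(w_m)$ is the identity. Thus $M_k$ is stationary. The other claims in part 1 follow from (1).

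Part 2 follows from Lemma 1 applied to $M_k$, because $p_{4^kn}=p_n$. ∎

**Corollary 3.** Let $U$ be admissible and $z\le P|U$. Then $z=y\,M(P)$ for a finite word $y$ and a stationary transducer $M$ whose state at $n$ is blind for every $n\notin U$.

*Proof.* Compose the masking transducer with a transducer taking $P|U$ to $z$. A state of the composite is blind whenever its masking component lies outside $V$. Apply Lemma 2 with $k$ a large period for $U$. Blind states stay blind, and by (2) the masking component of the state at $n$ is unchanged. ∎

**Lemma 4.** Let $M$ be a stationary transducer with $M(P)$ infinite, and put $z_q=q*P$.

1. There is $\lambda>0$ such that $|q*\theta^{mk}(u)|/K^k\to\lambda|u|$ for every state $q$ and finite word $u$.
2. Suppose $M(P)$ is not ultimately periodic. Then there is a constant $C$ such that, in every $z_q$, distinct occurrences of a factor of length $N$ start at least $N/C$ apart. In particular, no $z_q$ is ultimately periodic.

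*Proof.* Define a morphism $h$ on $E^*$ by $h(q,c)=q*c$. Part 1 holds with $\lambda$ equal to the mean of $|h(e)|$ under the frequency vector of $\tau$.

For part 2 we use the linear recurrence argument of [3]. All the words $z_q=h([q,P])$ have the same factors. Choose $k_0$ such that
$$\lambda K^k/2\le|h\tau^k(e)|\le2\lambda K^k\qquad(k\ge k_0,\ e\in E).$$
Choose $j$ such that every $\tau^j(e)$ contains all length-two factors of $[q_0,P]$.

Given $n\ge1$, take the least $k\ge k_0$ with $n\le\lambda K^k/2$. A factor of $z_q$ of length $n$ lies in $h\tau^k(ee')$ for some length-two factor $ee'$. It therefore lies in every block $h\tau^{k+j}(e'')$, and hence in every factor of length at least $4\lambda K^{k+j}$. Since $K^k=O(n)$, there is $C_0$ such that every factor of length at least $C_0n$ contains all factors of length $n$.

Suppose a factor of length $N\ge2C_0d$ occurs twice at distance $d\ge1$. Then some factor of length at least $C_0(d+1)$ has period $d$. It contains all factors of length $d+1$, so $M(P)$ has period $d$. This is a contradiction, so $C=2C_0$ works. ∎

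**Lemma 5.** Consider a stationary automaton and an additive map $f:E^*\to\mathbb R$. Suppose that, for each nonempty prefix $u$ of $P$ with $q_0\cdot u=q_0$, we have $f(\tau^k[q_0,u])=0$ for all large $k$. Then $f$ is bounded on the prefixes of $[q_0,P]$.

*Proof.* Cut $[q_0,P]$ into loops at its returns to $q_0$. By Lemma 1, only finitely many different loops $v$ occur. Each is the difference of two prefixes ending in state $q_0$. So a single $k$ gives $f(\tau^k(v))=0$ for all of them. The word $[q_0,P]=\tau^k([q_0,P])$ is a concatenation of these finitely many words $\tau^k(v)$. ∎

## 4. Every transduct is equivalent to a masked word

We prove Theorem C(1). If $z$ is ultimately periodic, take $U'=\varnothing$. Otherwise take $M$ from Corollary 3, so that $z\equiv M(P)$, and use the notation of Lemma 4.

Write $q\sim q'$ if $z_q$ and $z_{q'}$ have a common infinite suffix. We will merge equivalent states and then decode the output.

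### Step 1. Equivalent states have bounded lag

Let $q\sim q'$, say $z_q(i)=z_{q'}(i+d)$ for all $i\ge i_0$, where $i_0,\,i_0+d\ge1$. For a nonempty prefix $u$ of $P$, put
$$L_k=|q*\theta^{mk}(u)|,\qquad L'_k=|q'*\theta^{mk}(u)|.$$
The word $P$ begins with $\theta^{mk}(u)w_{mk}$. So for large $k$,
$$z_q(L_k+i)=z_{q\cdot u}(i),\qquad z_{q'}(L'_k+i)=z_{q'\cdot u}(i)\qquad(1\le i\le\lambda K^k/2). \tag{3}$$

Suppose that $u$ acts as the identity. For large $k$ and $i_0\le i\le\lambda K^k/3$,
$$z_q(L'_k+i)=z_{q'}(L'_k+i+d)=z_{q'}(i+d)=z_q(i)=z_q(L_k+i).$$
By Lemma 4(1), $L'_k-L_k=o(K^k)$. Lemma 4(2) therefore forces $L'_k=L_k$ for all large $k$.

Now apply Lemma 5 to the group automaton, with $f(g,c)=|(q'\cdot g)*c|-|(q\cdot g)*c|$. As there are finitely many pairs of states, we obtain a constant $B$ with
$$\bigl|\,|q*P_n|-|q'*P_n|\,\bigr|\le B\qquad\text{for all }n\text{ and all }q\sim q'. \tag{4}$$

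### Step 2. The relation $\sim$ is a congruence

Let $q\sim q'$ as above, and let $v$ be any finite word. By Lemma 1 for the group automaton, some nonempty prefix $u$ of $P$ acts as $v$. By (4), $L'_k-L_k$ takes a constant value $e$ for infinitely many $k$. Using (3) with large such $k$ gives
$$z_{q\cdot v}(i)=z_q(L_k+i)=z_{q'}(L'_k+i+d-e)=z_{q'\cdot v}(i+d-e)$$
whenever $i\ge1$ and $i+d-e\ge1$. Thus one of $z_{q\cdot v}$ and $z_{q'\cdot v}$ is a suffix of the other. In particular, $q\cdot v\sim q'\cdot v$.

Taking $v$ empty shows that, within each class, one of the words $z_q$ is a suffix of all the others. So we can write
$$z_q=s_q\bar z_q,$$
where $s_q$ is finite and $\bar z_q$ depends only on the class of $q$.

### Step 3. Merging equivalent states

For large $k$, the word $q*\theta^{mk}(c)$ begins with $s_q$. Define a morphism $H$ on $E^*$ by
$$s_q\,H(q,c)=(q*\theta^{mk}(c))\,s_{q\cdot c}.$$
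By induction, $s_qH([q,u])=(q*\theta^{mk}(u))\,s_{q\cdot u}$ for all finite $u$. Hence $H([q,P])=\bar z_q$.

Let $q\sim q'$ and let $u$ be a prefix of $P$. Both $H([q,u])$ and $H([q',u])$ are prefixes of $\bar z_q=\bar z_{q'}$. By (4), their lengths differ by at most $B+2\max_r|s_r|$. Each is followed in $\bar z_q$ by the first $\lfloor\lambda K^k/2\rfloor$ letters of $\bar z_{q\cdot u}=\bar z_{q'\cdot u}$, once $k$ is large.

These bounds do not depend on $u$. By Lemma 4(2), we can therefore fix $k$ so that $H([q,u])=H([q',u])$ for all prefixes $u$ and all $q\sim q'$.

By Lemma 1, for each letter $c$ there is a prefix $uc$ of $P$ in which $u$ acts as the identity. Comparing the equalities for $u$ and $uc$ gives $H(q,c)=H(q',c)$.

So $H$ is the output function of a stationary transducer $\bar M$ on $Q/{\sim}$, with period $m$. It has three properties.

- $\bar M(P)=\bar z_{q_0}\equiv z$.
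- The outputs on $P$ from distinct states have no common suffix.
- The class of a blind state of $M$ is blind, because $q*\theta^{mk}(c)=(q*w_{mk})(q*c)$.

### Step 4. Decoding

From now on, states and outputs refer to $\bar M$. Let $V$ be its set of non-blind states, and put $U'=\{n:q(n)\in V\}$. Then $U'$ is admissible and $U'\subseteq U$. The transducer $\bar M$ can be simulated on $P|U'$, so $\bar M(P)\le P|U'$.

For the converse, suppose that $q*aP=q*bP$. Then the outputs on $P$ from $q\cdot a$ and $q\cdot b$ have a common suffix, so $q\cdot a=q\cdot b$. The output from this state is not ultimately periodic, so $|q*a|=|q*b|$. Hence $q*a=q*b$, and $q$ is blind.

Consequently, for a sufficiently large multiple $j$ of $m$:

- all the words $q*cw_j$ are nonempty;
- for $q\in V$, neither of $q*aw_j$ and $q*bw_j$ is a prefix of the other;
- for $q\notin V$, these two words are equal.

By (1),
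$$\bar M(P)=(q_0*w_j)\prod_{n\ge1}\bigl(q(n)*p_nw_j\bigr).$$
A transducer can skip the initial factor and parse this product while keeping track of $q(n)$. If $q(n)\in V$, it determines $p_n$ from the next block and outputs it. Otherwise it reads the only possible block and outputs $\square$. In both cases it knows $q(n+1)$.

Thus $P|U'\le\bar M(P)$, and $z\equiv P|U'$. ∎

## 5. Comparing masked words

We prove Theorem C(2).

### Sufficiency

Suppose $\widetilde{U'}\subseteq\lambda\widetilde U$. Since $K\widetilde U=\widetilde U$, we may assume $\lambda=r/s$ with $r,s\in\mathbb N$ and $r$ odd.

For $n\in U'$, the number $sn/r$ lies in $\widetilde U$. It is dyadic and $r$ is odd, so it is an integer and lies in $U$. Moreover $p_{sn/r}$ determines $p_n$, because $\nu(sn/r)=\nu(s)+\nu(n)$.

A transducer now reads $P|U$ in blocks of length $s$ and writes blocks of length $r$. It keeps track of the automaton defining $U'$. At output position $n$, the state of that automaton says whether $n\in U'$. If so, $p_n$ is recovered from input position $sn/r$, which lies in the current input block. If not, the transducer writes $\square$, and the next state does not depend on $p_n$. Hence $P|U'\le P|U$.

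### Necessity

**Lemma 6.** Let $U'$ be nonempty and admissible. There is a constant $C$ with the following property. If a factor of length $N$ occurs twice in $P|U'$ at distance $d\ge1$, then $N\le C\,2^{\nu(d)}$. In particular, $P|U'$ is not ultimately periodic.

*Proof.* By Lemma 1 there is $g$ such that, for each letter $c$, any $g$ consecutive positions include some $n'\in U'$ with $p_{n'}=c$.

Let $k$ be least with $K^k>2^{\nu(d)}$. By (2), any $gK^k$ consecutive positions include some $n=K^kn'\in U'$ with $p_n\ne p_d$. Since $\nu(n)>\nu(d)$, we have $p_{n+d}=p_d$. So $P|U'$ has different letters at $n$ and $n+d$. Hence $N<gK^k\le gK\,2^{\nu(d)}$. ∎

Suppose $z=P|U'\le P|U$. We may assume $U'\ne\varnothing$. Write $z=y\,M(P)$ as in Corollary 3. Let $m$ be a common period for $M$, $U$ and $U'$, and take $\lambda$ from Lemma 4.

**Step 1. The speed is rational and the error is bounded.** Let $u$ be a nonempty prefix of $P$ with $q_0\cdot u=q_0$, and put $d_k=|q_0*\theta^{mk}(u)|$.

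For large $k$, the word $q_0*w_{mk}$ has length at least $\lambda K^k/2$, and it occurs twice in $z$ at distance $d_k>0$. Lemma 6 gives
$$2^{\nu(d_k)}\ge\lambda K^k/(2C).$$
Since $K$ is a power of 2, the numbers $d_k/K^k$ lie in $2^{-e}\mathbb Z$ for a fixed $e$. They converge to $\lambda|u|$, so they eventually equal $\lambda|u|$.

In particular, $\lambda$ is rational. Lemma 5, applied to $f(q,c)=|q*c|-\lambda$, gives
$$|q_0*P_n|=\lambda n+O(1).$$

**Step 2. Rescaling the input.** Write $\lambda=r/s$, where $r$ is an odd positive integer and $s$ is a positive dyadic rational.

Let $M'$ feed every $r$-th input letter to $M$ and ignore the others. Since $p_{rn}=p_n$, we have $z=y\,M'(P)$. The state of $M'$ at $n$ is blind whenever $n\notin rU$.

Let $L(n)$ be $|y|$ plus the length of the output of $M'$ on $P_{n-1}$. By Step 1, the numbers
$$\delta(n)=L(n)-n/s$$
are bounded. Their denominators are also bounded, so they take finitely many values. Choose an integer $B$ with $|\delta(n)|<B$ for all $n$.

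There is a finite automaton whose state at $n$ records

- the state of $M'$ at $n$,
- the number $\delta(n)$, and
- the last $B$ letters of $z(1)\cdots z(L(n))$, or all of them if there are fewer.

Indeed, these data can be updated from the input letter. Transitions that would leave the finite range of $\delta$ are sent to a sink, and are never used on $P$. Fix $k$ so large that Lemma 2(2) holds for this automaton and $4^k\ge sB$.

**Step 3. Blind positions cannot be recovered.** Let $x\in\widetilde{U'}$, and put $j=K^ix$ and $n=sj$. For large $i$ we have $j\in U'$, the number $n$ is an integer multiple of $4^k$, and $L(n)\ge B$. We claim that $n\in rU$.

Suppose not. By Lemma 2(2), there is a multiple $n'$ of $4^k$ with the same recorded data as $n$ and with $p_{n'}\ne p_n$. The common state of $M'$ at $n$ and $n'$ is blind, and both positions are followed in $P$ by $w_k$. So $z$ carries the same word on the two intervals
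$$\bigl(L(n)-B,\ L(n+4^k)\bigr]\qquad\text{and}\qquad\bigl(L(n')-B,\ L(n'+4^k)\bigr].$$

The first interval contains $j=L(n)-\delta(n)$, because $|\delta(n)|<B$ and
$$L(n+4^k)>(n+4^k)/s-B\ge j.$$
The corresponding position in the second interval is
$$j'=L(n')-\delta(n')=n'/s.$$
Thus $z(j')=z(j)=p_j$, and so $p_{j'}=p_j$. But $\nu(j')-\nu(j)=\nu(n')-\nu(n)$ is odd, since $p_{n'}\neq p_n$. This contradiction proves the claim.

Therefore $x/\lambda=(n/r)/K^i\in\widetilde U$. Hence $\widetilde{U'}\subseteq\lambda\widetilde U$, and Theorem C is proved. ∎

## 6. Proof of Theorem A

### 6.1 The Thue–Morse degree is not an atom

**Corollary 7.** For admissible $U$, we have $P|U\equiv T$ if and only if $d\mathbb N\subseteq U$ for some $d\in\mathbb N$.

*Proof.* Let $D=\widetilde{\mathbb N}$ be the set of positive dyadic rationals. By Theorem C, $P\le P|U$ if and only if $\mu D\subseteq\widetilde U$ for some rational $\mu>0$.

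Such a $\mu$ is dyadic, so some $d=2^i\mu$ is an integer. Then $d\mathbb N\subseteq\widetilde U\cap\mathbb N=U$. Conversely, $d\mathbb N\subseteq U$ implies $dD\subseteq\widetilde U$. ∎

The set $U=\{n:3\nmid n\}$ is admissible, and $P'\equiv P|U$. It is nonempty and contains no set $d\mathbb N$. By Lemma 6 and Corollary 7, $\mathbf 0<P'<T$. This proves Theorem A(1).

### 6.2 Countable partial orders

Let $\preceq$ be a partial order on $\{0,1,2,\dots\}$ or on a finite initial segment of it. Choose distinct odd primes $\ell_0,\ell_1,\dots$, and define recursively
$$U_i=\bigcup_{h<i,\ h\prec i}U_h\ \cup\ \Bigl(\{n:\ell_i\nmid n\}\cap\bigcap_{h<i,\ h\succ i}U_h\Bigr).$$
An empty intersection means $\mathbb N$. By induction, $U_i$ has the following properties.

- It is a union of residue classes modulo $\ell_0\cdots\ell_i$.
- It contains $1$, and contains no multiple of $\ell_0\cdots\ell_i$.
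- It is closed under taking divisors.

So $U_i$ is admissible and $\mathbf 0<P|U_i<T$.

*If $i\prec j$, then $U_i\subseteq U_j$.* Use induction on $\max(i,j)$. If $i<j$, the inclusion is part of the definition. If $j<i$, the bracketed part of $U_i$ lies in $U_j$ by definition. Each remaining part $U_h$ has $h\prec i\prec j$, so it lies in $U_j$ by induction.

*If $i\not\preceq j$, then $U_i\not\subseteq U_j$.* Let $n$ be the product of the $\ell_h$ with $h\le\max(i,j)$ and $i\not\preceq h$. For $h\le\max(i,j)$, induction on $h$ shows that $n\in U_h$ if and only if $i\preceq h$. So $n\in U_i\setminus U_j$.

*We have $P|U_i\le P|U_j$ if and only if $U_i\subseteq U_j$.* The inclusion is sufficient by Theorem C. Conversely, suppose $\mu\widetilde U_i\subseteq\widetilde U_j$. Since $1\in U_i$, the number $\mu$ is dyadic. Since $K\widetilde U_j=\widetilde U_j$, we may assume that $\mu$ is an integer. Then $n\in U_i$ implies $\mu n\in U_j$, and closure under divisors gives $n\in U_j$.

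Thus $i\mapsto P|U_i$ is an order embedding. This proves Theorem A(2).

### 6.3 Infinitely many atoms below $T$

Let $\ell\equiv1\pmod3$ be prime, and let $\gamma\in\mathbb F_\ell^\times$ have order 3. Consider the automaton on $\mathbb F_\ell$ with initial state $0$ and
$$q\cdot a=q+1,\qquad q\cdot b=\gamma q+1.$$
Its group $G$ consists of the maps $q\mapsto\gamma^iq+t$. It is nonabelian, of odd order $3\ell$.

Let $\alpha_t,\beta_t\in G$ be the actions of $\sigma^t(a)$ and $\sigma^t(b)$. Then
$$(\alpha_{t+1},\beta_{t+1})=(\alpha_t\beta_t,\ \alpha_t^2).$$
Squaring is bijective in a group of odd order, so this recursion is a bijection of $G^2$. The sequence of pairs is therefore purely periodic, and the automaton is stationary. The subgroups $\langle\alpha_t,\beta_t\rangle$ form a decreasing periodic sequence, so they all equal $G$.

We have $q\cdot a=q\cdot b$ exactly when $q=0$. Hence
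$$W_\ell=\{n:q(n)\ne0\}$$
is a nonempty admissible set.

**The degree of $P|W_\ell$ is an atom.** By Lemma 6 and Theorem C(1), it suffices to show that every nonempty admissible $U'\subseteq W_\ell$ equals $W_\ell$.

Let $U'$ be defined by a stationary automaton on $Q'$ and a set $V'\subseteq Q'$. Form the product with the automaton on $\mathbb F_\ell$. For $r\in Q'$, put
$$S(r)=\{q\in\mathbb F_\ell:(r,q)\text{ is reachable}\}.$$
Then $S(r\cdot c)=S(r)\cdot c$. So these sets are nonempty, have equal size, and form a $G$-invariant family.

By Lemma 1, every reachable pair occurs in the run on $P$. Since $U'\subseteq W_\ell$, we get $0\notin S(r)$ for all $r\in V'$. As $V'\ne\varnothing$, all the sets $S(r)$ are proper subsets of $\mathbb F_\ell$.

If $0\in S(r)$, then $r\notin V'$, so $r\cdot a=r\cdot b$. This gives $S(r)+1=\gamma S(r)+1$, that is, $\gamma S(r)=S(r)$.

Now take any set $S$ in the family and any $x\in S$. The set $S-x$ is in the family and contains $0$, so
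$$\gamma S=S+(\gamma-1)x.$$
If $S$ had two distinct elements, it would be invariant under a nonzero translation, and so would equal $\mathbb F_\ell$. Hence every $S(r)$ is a singleton.

If $S(r)=\{q\}$ with $q\ne0$, then $S(r\cdot a)\ne S(r\cdot b)$, which forces $r\in V'$. Therefore $W_\ell\subseteq U'$, as required.

**Different primes give different atoms.** We first show that, for each $d\in\mathbb N$,
$$\{n:dn\in W_\ell\}\ \text{ has density }\ 1-1/\ell. \tag{5}$$

Write $d=2^td'$ with $d'$ odd. Let $\mathcal A_t$ be the stationary automaton on $\mathbb F_\ell$, with initial state $0$, in which the letters act as $\alpha_t$ and $\beta_t$. We have
$$P_{2^tN-1}=\sigma^t(P_{N-1})\,P_{2^t-1}.$$
So $2^tN\notin W_\ell$ exactly when the state of $\mathcal A_t$ at $N$ equals one particular element of $\mathbb F_\ell$.

Take the product of $\mathcal A_t$ with a counter modulo $d'$. The commutator of the two letters acts as a nonzero translation on $\mathbb F_\ell$ and trivially on the counter. So the full product is transitive, and hence stationary. Its states are equally frequent by Lemma 1, which proves (5).

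Suppose $P|W_{\ell'}\le P|W_\ell$. By Theorem C, there are $d,e\in\mathbb N$ such that $dn\in W_{\ell'}$ implies $en\in W_\ell$. By (5), $\ell'\le\ell$. So equivalence forces $\ell=\ell'$. There are infinitely many primes $\ell\equiv1\pmod3$, and hence infinitely many atoms below $T$.

Finally, every masked word is a coding of a fixed point of a primitive $4^m$-uniform substitution. It is therefore uniformly recurrent and 2-automatic. By Theorem C(1), every degree below $T$ contains such a word. This proves Theorem A(3). ∎

## 7. Proof of Theorem B

We again follow the action of iterated substitutions on an automaton. This time we choose the substitutions so that the state annotation eventually becomes constant.

We need a form of the classical fact that two non-commuting words form a code with bounded deciphering delay.

**Lemma 8.** Let $h$ be a morphism on $\{a,b\}^*$ with $h(ab)\ne h(ba)$. Then $h(x)\equiv x$ for every infinite word $x$.

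*Proof.* Clearly $h(x)\le x$. For the converse, use induction on $|h(a)|+|h(b)|$. Both images are nonempty. If neither is a prefix of the other, decoding is immediate.

Otherwise we may assume $h(b)=h(a)v$. Then $h=h'\circ\varphi$, where
$$\varphi(a)=a,\quad\varphi(b)=ab,\qquad h'(a)=h(a),\quad h'(b)=v.$$
The images under $h'$ do not commute and have smaller total length. So $h(x)\equiv\varphi(x)$ by induction. Finally, $\varphi$ can be decoded with one letter of lookahead. ∎

Let $A\subseteq\mathbb N$. Put $N_k=2\cdot k!$ if $k\in A$, and $N_k=k!$ otherwise. Define
$$\mu_k(a)=(a^{N_k}b)^{N_k},\qquad \mu_k(b)=(a^{2N_k}b)^{N_k}.$$
The limits $x_k=\lim_{j\to\infty}\mu_k\mu_{k+1}\cdots\mu_j(a)$ exist and satisfy $x_k=\mu_k(x_{k+1})$. Put $x=x_1$ and $\Phi_k=\mu_1\cdots\mu_k$.

Neither image under $\mu_k$ is a prefix of the other. So each $\Phi_k$ is injective, and $x\equiv x_k$ for all $k$.

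**The word $x$ is not ultimately periodic.** Every $x_k$ contains infinitely many $b$'s. Hence every $x_k$ contains both $aab$ and $aba$ infinitely often. So $\Phi_k(aab)$ and $\Phi_k(aba)$ both occur infinitely often in $x$. They are distinct words of equal length, with a common prefix of length at least $2^k$. This rules out every eventual period at most $2^k$, and $k$ is arbitrary.

**The degree of $x$ is an atom.** Let $M$ be a transducer with $k$ states. For every self-map $f$ of a $k$-element set, $f^{N_k}$ is idempotent.

Let $f$ and $g$ be the actions of $\Phi_{k-1}(a)$ and $\Phi_{k-1}(b)$, where $\Phi_0$ is the identity. Then $\Phi_k(a)$ and $\Phi_k(b)$ act as the same idempotent map
$$(f^{N_k}g)^{N_k}=(f^{2N_k}g)^{N_k}.$$
So, on reading $x=\Phi_k(x_{k+1})$, the transducer is in one and the same state $q$ at the end of every block. Consequently
$$M(x)=y\,h(x'),\qquad h(c)=q*\Phi_k(c),$$
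where $y$ is finite and $x'$ is $x_{k+1}$ without its first letter.

If $h(a)$ and $h(b)$ commute, they are powers of a common word, and $M(x)$ is finite or ultimately periodic. Otherwise Lemma 8 gives $M(x)\equiv x'\equiv x$. Thus the degree of $x$ is an atom.

**The word $x$ has the Turing degree of $A$.** Clearly $A$ computes $x$. Conversely, $x_k$ begins with $a^{N_k}b$, which reveals $N_k$. Knowing $N_k$, we can compute $x_{k+1}$ from $x_k$. This procedure is uniform in $k$, so $x$ computes $A$.

Transducer-equivalent words are Turing equivalent, and there are $2^{\aleph_0}$ Turing degrees. Hence there are $2^{\aleph_0}$ atoms. ∎
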